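\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newenvironment{pf}[1][Proof]{\par\noindent{\it #1: }}{\hfill$\Box$\par\medskip}
\newcommand{\ov}{\overline}

\begin{document}

\title{A short proof of the algebraic annulus theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove Scott and Swarup's annulus theorem for hyperbolic groups by an
elementary surgery on pairs of boundary points. The proof needs no tracks, no
local connectedness of the boundary and no convergence group theorem.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper contains a short proof of the following result of Scott and
Swarup~\cite{ss}.

\begin{thm}\label{main}
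If $G$ is a one-ended torsion free hyperbolic group, and $e(G,H)\geq 2$ for
some infinite cyclic subgroup $H$, then $G$ has a splitting over an infinite
cyclic subgroup.
\end{thm}

\begin{cor}\label{index}
If $G$ is torsion free and hyperbolic, and $G'$ has finite index in $G$, then
either both groups split over infinite cyclic subgroups or neither does.
\end{cor}

Here $e(G,H)$ is the number of ends of the quotient by $H$ of a Cayley graph
of $G$, and a splitting is a non-trivial amalgamated free product or HNN
decomposition. On the way we also obtain the other theorem of~\cite{ss}. It
concerns what is there called the multi-band case, and it allows torsion.

\begin{thm}\label{band}
If $H$ is a two-ended subgroup of a one-ended hyperbolic group $G$, and
$e(G,H)\geq 3$, then $G$ has a splitting over a subgroup commensurable
with~$H$.
\end{thm}

The model for the proof is a familiar way of finding a simple curve on a
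surface. If a closed geodesic crosses itself, cut it at a double point and
keep one of the two loops. This loop meets any other geodesic no more often
than the original curve did, and it meets the original curve less often than
that curve meets itself. So its self-intersection number is smaller. We will
show that this argument can be carried out in $\partial G$, with separating
pairs of fixed points, which we call axes, in place of geodesics. Everything
we need about the topology of $\partial G$ comes from one observation: each
side of an axis has connected closure.

The paper is arranged as follows. Section 2 produces an axis from the
hypothesis on $e(G,H)$, and section 3 defines crossing and intersection
numbers. In section 4, we obtain a splitting from an axis which crosses none
of its translates, and deduce Theorem~\ref{band}. Section 5 chooses the double
point at which to cut, section 6 shows that the resulting loop gives a new
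axis, and section 7 does the counting. The proof of Theorem~\ref{main} quotes
only basic properties of the action on $\partial G$, listed in section 2, and
the standard passage from nested sets to trees and splittings.

Several proofs of Theorem~\ref{main} are known. That of Scott and Swarup
develops a theory of singular tracks of least complexity, with existence
theorems and the Meeks--Yau trick, and then treats separately groups with and
without orientation reversing elements. Bowditch~\cite{bo} derives the theorem
from his analysis of the local cut points of $\partial G$. This relies on the
local connectedness of $\partial G$, and so on the solution of the cut point
conjecture (see~\cite{sw}), and for circle boundaries it relies on the
convergence group theorem~\cite{tu1,ga,cj}. Papasoglu~\cite{pa} has a brief
argument when $\partial G$ is not a circle. It also uses the theory of cut
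points, and it leaves the circle to the convergence group theorem. That theorem
is used again in the algebraic torus theorem of Dunwoody and
Swenson~\cite{ds}. The results of~\cite{bo} and~\cite{ds} are more general
than Theorem~\ref{main}, and we do not recover them.

The closest earlier work is that of Tukia~\cite{tu1} and of Scott and
Swarup, and the plan of our proof comes from them. For groups acting on a
circle, Tukia found simple axes by making an extremal choice of crossing and
reducing an intersection number. Section 5 is a variant of his choice, which
appears in~\cite[\S 8]{ss} in the form of good canonical triples. Section 6 is
a boundary version of the splicing of tracks in~\cite[\S 9]{ss}, and the reason
why a multi-band is never crossed is that of~\cite[\S 4]{ss}. Working with
separating pairs in $\partial G$ is Bowditch's point of view. Scott and Swarup
suggested, after their Lemma 9.1, that one should be able to dispense with
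minimal tracks and argue with intersection numbers. Our contribution is a way
of doing so which requires no cyclic order on the boundary. The sides of the new
axis are given by explicit formulas, and a single count covers all cases,
whatever the orientations.

\section{Half-spaces and ends}

From now on $G$ is a one-ended hyperbolic group, which may have torsion until
section 5. Fix a Cayley graph $X$ for a finite generating set, and a metric on
the compact space $\ov G=G\cup\partial G$. We use the following standard
facts, for which see~\cite[Chapters 7 and 8]{gh}, \cite{fr} and~\cite{tu2}.

\begin{enumerate}
\item[(H1)] $\partial G$ is connected and has more than one point. If two
sequences $x_n,y_n$ in $G$ converge to the same point of $\partial G$, then so
does any sequence of vertices $w_n$ on geodesics $[x_n,y_n]$.

\item[(H2)] An element $g$ of infinite order has two fixed points $g^+,g^-$ in
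$\partial G$. As $n\to\pm\infty$, we have $g^n\to g^\pm$ uniformly on compact
subsets of $\ov G-\{g^\mp\}$. The stabiliser of $\{g^+,g^-\}$ contains
$\langle g\rangle$ with finite index, and two such pairs are equal or disjoint.

\item[(H3)] Any sequence of distinct elements of $G$ has a subsequence $x_n$
for which there are $p,q\in\partial G$ such that $x_n\to p$ uniformly on compact
subsets of $\partial G-\{q\}$, and $x_n^{-1}\to q$ uniformly on compact subsets
of $\partial G-\{p\}$.

\item[(H4)] The pairs $(g^+,g^-)$ are dense in $\partial G\times\partial G$.
\end{enumerate}

By (H2), there is a compact subset $K_g$ of $\ov G-\{g^+,g^-\}$ which meets
every $\langle g\rangle$-orbit in that set. Indeed, if $U$ is an open
neighbourhood of $g^+$ whose closure misses $g^-$, then each such orbit has a
last point outside $U$, and we can take $K_g=g^{-1}\ov U-U$.

\begin{defn}
Let $g$ have infinite order and let $a=\{g^+,g^-\}$. A {\bf half-space} at $a$
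is a non-empty proper subset $A$ of $\partial G-a$ which is open and closed in
$\partial G-a$ and is invariant under a non-zero power of $g$. If there is a
half-space at $a$, we call $a$ an {\bf axis}.
\end{defn}

By (H2), this depends only on $a$, and distinct axes are disjoint. We write
$G_a$ for the stabiliser of $a$, and $A^*$ for the half-space
$\partial G-(a\cup A)$. A non-empty intersection of two half-spaces at $a$ is
again one. As $A$ contains an orbit which accumulates at both $g^+$ and $g^-$,
we have
\[
\ov A=A\cup a=\partial G-A^*.
\]

\begin{lem}\label{ends}
If $H$ is a two-ended subgroup with $e(G,H)\geq m\geq 2$, and $g\in H$ has
infinite order, then there are $m$ disjoint half-spaces at $a=\{g^+,g^-\}$.
\end{lem}

\begin{pf}
Remove finitely many edges from $H\backslash X$ so as to leave at least $m$
infinite components, and let $E\subset G$ be the set of vertices above one of
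them. Then each of $E$ and $G-E$ is a union of infinitely many
$\langle g\rangle$-orbits, while the edges joining them lie in finitely many
orbits. Let $A$ and $A'$ be the sets of accumulation points of $E$ and of $G-E$
in $\partial G-a$. They are $g$-invariant and closed in $\partial G-a$, and they
cover it. Neither is empty, since $E$ and $G-E$ both meet $K_g$ in infinite
sets.

Suppose that $x_n\in E$ and $y_n\in G-E$ converge to the same point $z$. Each
geodesic $[x_n,y_n]$ contains an edge joining $E$ to $G-E$. By (H1), finitely
many $\langle g\rangle$-orbits in $G$ accumulate at $z$, so $z\in a$ by (H2).
Thus $A$ and $A'$ are disjoint, and $A$ is a half-space with $A^*=A'$. The
half-space given by any other infinite component lies in $A'$.
\end{pf}

The next lemma is the observation mentioned in the introduction.

\begin{lem}\label{conn}
The closure of a half-space is connected.
\end{lem}

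\begin{pf}
Let $A$ be a half-space at $a=\{g^+,g^-\}$ with $gA=A$. An open and closed
subset of $\ov A$ which misses $a$ is open and closed in $\partial G$, and hence
empty. So if $\ov A$ is the disjoint union of non-empty closed sets $L$ and $M$,
we can assume that $g^+\in L$ and $g^-\in M$. The sets $L\cap gM$ and
$M\cap gL$ are open and closed in $\ov A$ and miss $a$, so they are empty. Hence
$L$ and $M$ are $g$-invariant. But then neither can contain a point of $A$, as
the orbit of such a point accumulates at both $g^+$ and $g^-$. This is a
contradiction.
\end{pf}

\begin{lem}\label{fin}
Given a half-space $A$ and $\epsilon>0$, there are only finitely many translates
$xA$ such that both $xA$ and $xA^*$ have diameter at least $\epsilon$.
\end{lem}

\begin{pf}
Let $a$ and $g$ be as in the previous proof, and suppose that $x_nA$ is an
infinite sequence of distinct such translates. We can assume that $x_ng^+\to u$
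and $x_ng^-\to v$. As $\partial G$ is uncountable, it has a point $z$ different
from $u$, $v$ and all the $x_ng^\pm$. Multiplying $x_n$ on the right by a power
of $g$ changes neither $x_nA$ nor $x_ng^\pm$, so we can arrange that
$x_n^{-1}z\in K_g$. Now pass to a subsequence as in (H3). One of $g^+,g^-$
differs from $q$, so $p$ is $u$ or $v$. Hence $z\neq p$, and
$q=\lim x_n^{-1}z$ lies in $K_g$. In particular $q\notin a$, so one of $\ov A$
and $\ov{A^*}$ misses $q$. The diameters of its images under $x_n$ tend to zero,
a contradiction.
\end{pf}

\section{Crossing of axes}

\begin{lem}\label{cross}
Let $A$ and $B$ be half-spaces at distinct axes $a$ and $b$. Exactly one of the
following holds.
\begin{enumerate}
\item[(1)] $b$ meets both $A$ and $A^*$, and $a$ meets both $B$ and $B^*$.
\item[(2)] One of $\ov A,\ov{A^*}$ is disjoint from one of $\ov B,\ov{B^*}$.
\end{enumerate}
Which of them holds depends only on $a$ and $b$. In case (1), the only
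half-spaces at $a$ are $A$ and $A^*$.
\end{lem}

\begin{pf}
If (1) fails, we can suppose by symmetry that $b\subset A$. The connected set
$\ov{A^*}$ misses $b$, so it lies in $B$ or in $B^*$, which gives (2).
Conversely, (2) contradicts each half of (1). So the two halves of (1) are
equivalent. The first does not involve $B$ and the second does not involve $A$,
so (1) depends on neither.

In case (1), it follows that every half-space at $a$ contains exactly one point
of $b$. If $A'$ is one which contains the same point as $A$, then $A-A'$ and
$A'-A$ miss $b$. They are therefore not half-spaces, and so must be empty.
\end{pf}

In case (1), we say that $a$ and $b$ {\it cross}, and we call $A$ and $A^*$ the
{\it sides} of $a$. An axis does not cross itself. If it crosses none of its
translates, it is {\it simple}.

When $a$ and $b$ cross, we call $A\cap B$ a {\it corner}. Its {\it vertices} are
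the point of $a$ in $B$ and the point of $b$ in $A$. A corner is an open set
whose frontier is contained in its two vertices.

\begin{lem}\label{corner}
Let $A$ and $B$ be sides of crossing axes, and let $D$ be a half-space. If $D$
contains the vertices of $A\cap B$, and $D^*$ contains those of $A^*\cap B^*$,
then $A\cap B\subset D$ and $A^*\cap B^*\subset D^*$.
\end{lem}

\begin{pf}
The connected set $\ov{D^*}$ misses the frontier of $A\cap B$. It contains points
outside $A\cap B$, namely the vertices of $A^*\cap B^*$. Hence it misses
$A\cap B$. The second inclusion is symmetrical.
\end{pf}

For any axes $a$ and $b$, the {\it intersection number} $i(a,b)$ is the number of
$G$-orbits of crossing pairs in $Ga\times Gb$. Thus $i(a,b)=i(b,a)$.
Equivalently, $i(a,b)$ is the number of $G_a$-orbits of translates of $b$ which
cross $a$.

\begin{lem}\label{number}
Intersection numbers are finite.
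\end{lem}

\begin{pf}
Let $a=\{g^+,g^-\}$. Each $G_a$-orbit to be counted contains an axis $xb$ which
meets $K_g$. The closure of either side of $xb$ then meets both $K_g$ and $a$,
so its diameter is at least the distance between these disjoint compact sets.
Now apply Lemma~\ref{fin}.
\end{pf}

\section{Simple axes and the multi-band case}

We recall Dunwoody's construction of trees~\cite[Theorem 2.1]{du}. Let
$\mathcal E$ be a partially ordered set with an order reversing involution $*$.
Suppose that, for all $U,V\in\mathcal E$,
\begin{enumerate}
\item[(a)] at least one of $U\leq V$, $U\leq V^*$, $U^*\leq V$, $U^*\leq V^*$
holds,
\item[(b)] $U\leq V$ and $U\leq V^*$ do not both hold, and
\item[(c)] only finitely many $W$ satisfy $U\leq W\leq V$.
\end{enumerate}
Then $\mathcal E$ is the set of oriented edges of a tree, in which $*$ reverses
edges, and $U\leq V$ exactly when some reduced edge path begins with $U$ and ends
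with $V$. Automorphisms of $(\mathcal E,\leq,*)$ act on this tree.

\begin{prop}\label{split}
If $a$ is a simple axis, then $G$ splits over a subgroup of finite index
in $G_a$.
\end{prop}

\begin{pf}
A half-space at $a$ has finitely many $G_a$-translates, by (H2). Let $A$ be
minimal among the non-empty intersections of these translates. Then $A$ is a
half-space, and its $G_a$-translates are pairwise equal or disjoint. Let
$\mathcal E$ consist of all the sets $xA$ and $xA^*$ with $x\in G$, ordered by
inclusion. Condition (a) holds by the choice of $A$ for half-spaces at the same
axis, and by Lemma~\ref{cross} for half-spaces at different axes. Condition (b)
is clear. If $U\subset W\subset V$, then $W$ contains $U$ and $W^*$ contains
$V^*$, so (c) follows from Lemma~\ref{fin}. Hence $G$ acts on a tree with one
orbit of unoriented edges.

By (H4), some element $k$ has $k^+\in A$ and $k^-\in A^*$. A large power $x$ of
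$k$ satisfies $x\ov A\subset A$. The edges $x^nA$ then form a strictly decreasing
chain, so the action has unbounded orbits. After subdividing the edges if there
are inversions, Bass--Serre theory~\cite{se} gives a splitting of $G$ over the
stabiliser of $A$, which has finite index in $G_a$.
\end{pf}

\begin{pf}[Proof of Theorem~\ref{band}]
Lemma~\ref{ends} gives three disjoint half-spaces at an axis $a$ such that $G_a$
is commensurable with $H$. By the last part of Lemma~\ref{cross}, no axis
crosses $a$. So Proposition~\ref{split} applies.
\end{pf}

\section{Choice of a crossing}

In the remaining sections {\bf $G$ is torsion free}. Let $a$ be an axis which is
not simple. The group $G_a$ is torsion free and virtually cyclic, so it is
infinite cyclic. Fix a generator $g$. Then $a=\{g^+,g^-\}$, and the points of
any translate $b=xa$ have well defined labels $b^\pm=xg^\pm$. In this section
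all axes will be translates of $a$. If $b$ and $c$ cross, we write $b[c]$ for the
side of $b$ which contains $c^+$. Thus $c^-$ lies in $b[c]^*$.

A {\it transversal} of a crossing pair $\{b,c\}$ is a translate $d$ of $a$ which
separates $\{b^+,c^+\}$ from $\{b^-,c^-\}$. In other words, $d$ crosses both $b$
and $c$, and $d[b]=d[c]$. The corner $b[c]\cap c[b]$ has vertices $b^+$ and
$c^+$, so in this situation Lemma~\ref{corner} gives
\begin{equation}\label{eq1}
b[c]\cap c[b]\subset d[b],\qquad b[c]^*\cap c[b]^*\subset d[b]^*.
\end{equation}
In particular $d^+$ lies in neither of these corners, so it lies in one of
$b[c]$ and $c[b]$. This proves that, for pairwise crossing $b$, $c$ and $d$,
\begin{equation}\label{eq2}
d[b]=d[c]\quad\Longrightarrow\quad b[d]=b[c]\ \mbox{ or }\ c[d]=c[b].
\end{equation}

\begin{lem}\label{notrans}
Some crossing pair of translates of $a$ has no transversal.
\end{lem}

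\begin{pf}
Each crossing pair has finitely many transversals, by Lemma~\ref{fin}. Choose
$\{b,c\}$ with the fewest, and suppose that $d$ is one. By (\ref{eq2}), we can
assume that $b[d]=b[c]$. Then $c^+\in b[d]\cap d[b]$ and
$c^-\in b[d]^*\cap d[b]^*$. Applying (\ref{eq1}) to the pair $\{b,d\}$, we see
that any transversal of $\{b,d\}$ is also a transversal of $\{b,c\}$. As $d$ is
not a transversal of $\{b,d\}$, this contradicts our choice.
\end{pf}

After translating, we can take this pair to be $\{a,b\}$.

\begin{lem}\label{triple}
If $h$ is any element with $ha=b$, then $h^{-1}a$ and $ha$ are distinct and do
not cross.
\end{lem}

\begin{pf}
We prove the equivalent statement for $a$ and $c=h^2a$. As $h\neq 1$, it has
infinite order. Its fixed points are not in $a$, because $a$ and $ha$ are
disjoint. They are the only fixed points of $h^2$, and $G_a$ fixes $a$ pointwise,
so $c\neq a$.

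Suppose that $c$ crosses $a$. Neither $\{a,b\}$ nor its translate $\{b,c\}$ has a
transversal, so $c[a]\neq c[b]$ and $a[b]\neq a[c]$. It follows from (\ref{eq2})
that $b[a]\neq b[c]$. Putting $A=a[b]$, we find
\[
hA=b[c]=b[a]^*,\qquad h^2A=c[b]^*=c[a].
\]
The vertices of $A\cap hA$ are $b^+$ and $a^-$, which lie in $h^2A^*$. The
vertices of $A^*\cap hA^*$ are $b^-$ and $a^+$, which lie in $h^2A$. So
Lemma~\ref{corner} shows that
\[
A\cap hA\cap h^2A=\emptyset=A^*\cap hA^*\cap h^2A^*.
\]
But a fixed point of $h$ must lie in one of these two intersections.
\end{pf}

\begin{rem}
{\em The last step fails if $h$ is a rotation of order three of the hyperbolic
plane. Some such failure is inevitable in the presence of torsion, since
hyperbolic triangle groups have axes but do not split.}
\end{rem}

We still have the freedom to multiply $h$ by powers of $g$. We use it to make
$ha$ lie between $h^{-1}a$ and $gh^{-1}a$.

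\begin{prop}\label{choice}
There is $h\in G$ such that $ha$ crosses $a$, and there are sides $P$ of
$h^{-1}a$ and $Q$ of $ha$, such that $\ov Q\subset P$ and $g\ov P\subset Q$.
\end{prop}

\begin{pf}
Take any $h$ with $ha=b$, and let $P$ and $Q$ be the sides of $h^{-1}a$ and $ha$
which contain $g^+$. Then $P^*$ and $Q^*$ contain $g^-$. Lemma~\ref{triple},
applied to $hg^{-n}$, shows that $g^nh^{-1}a$ and $ha$ are distinct and do not
cross. So by Lemma~\ref{cross}, for every $n$ exactly one of the inclusions
\[
g^n\ov P\subset Q,\qquad \ov Q\subset g^nP
\]
holds. By (H2), the first holds for all large positive $n$, and the second for
all large negative $n$. Choose $n$ so that the second holds for $n$ and the first
for $n+1$. Now replace $h$ by $hg^{-n}$ and $P$ by $g^nP$.
\end{pf}

\section{Construction of a new axis}

Let $h$, $P$ and $Q$ be as in Proposition~\ref{choice}. Define $\Sigma$ to be the
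set of all axes $c$, whether translates of $a$ or not, such that
\[
c\ \mbox{crosses}\ a,\qquad c\subset\ov P,\qquad c\not\subset\ov Q.
\]
One should think of these as the axes which cross the segment of $a$ from
$h^{-1}a$ to $ha$. On a surface, the translates of this segment by the powers of
$h$ form a broken line joining $h^-$ to $h^+$, and anything which crosses the
axis of $h$ must cross one of them. This suggests the following result.

\begin{prop}\label{new}
The pair $\hat h=\{h^+,h^-\}$ is an axis. Every axis which crosses $\hat h$ can
be moved into $\Sigma$ by a power of $h$.
\end{prop}

\begin{pf}
Put $a_i=h^ia$, so that $a_i$ crosses $a_{i+1}$ for all $i$. As $h^2P$ is a side
of $a_1$, it is equal to $Q^*$ or to $Q$. (On a surface, the broken line turns
always the same way in the first case, and zigzags in the second.)

\medskip\noindent{\it Case 1: $h^2P=Q^*$.}
Let $D_i=h^{i-1}Q$. This is a side of $a_i$, and $D_{-1}=P^*$, $D_1=Q$. The
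inclusion $\ov Q\subset P$ says that $\ov{D_{i-1}}$ and $\ov{D_{i+1}}$ are
disjoint for all $i$. This has two consequences. First, no $\ov{D_i}$ contains a
fixed point of $h$, so by (H2) the sets $\ov{D_i}$ shrink to $h^\pm$ as
$i\to\pm\infty$. Second, as each of $D_{i-1}$ and $D_{i+1}$ contains a point of
$a_i$, we have
\begin{equation}\label{eq3}
a_i\subset D_{i-1}\cup D_{i+1}.
\end{equation}
Hence the non-empty $h$-invariant set
\[
W=\bigcup_iD_i=\bigcup_i\ov{D_i}
\]
is open and closed in $\partial G-\hat h$.

Suppose that $W=\partial G-\hat h$, and let $V=\{h^+\}\cup\bigcup_{i\geq1}D_i$.
The complement of $V$ lies in the closed set
$\{h^-\}\cup\bigcup_{i\leq0}\ov{D_i}$, which misses $h^+$. So $V$ is open. By
(\ref{eq3}), we also have $\ov V\subset V\cup D_0$. Thus $V$ meets
$\ov{D_0^*}=\partial G-D_0$ in a relatively open and closed set which contains
$h^+$ but not $h^-$. This contradicts Lemma~\ref{conn}. Therefore $W$ is a
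half-space and $\hat h$ is an axis.

Now let $c=\{y,z\}$ cross $\hat h$, with $y\in W$ and $z\in W^*$. There is a
least $i$ with $y\in D_i$, and after applying a power of $h$ we can assume that
it is $0$. The point $z$ lies in no $\ov{D_i}$. Hence $c$ crosses $a_0$, misses
$D_{-1}=P^*$, and is not contained in $\ov{D_1}=\ov Q$. So $c\in\Sigma$.

\medskip\noindent{\it Case 2: $h^2P=Q$.}
Let $P_i=h^{i+1}P$. This is a side of $a_i$, and $P_{-1}=P$, $P_1=Q$. For all $i$
we have $h^2\ov{P_i}=\ov{P_{i+2}}\subset P_i$, and hence also
$h^{-2}\ov{P_i^*}\subset P_i^*$. By (H2), $h^+\in P_i$ and $h^-\in P_i^*$. It
follows that any point outside $\hat h$ lies in $P_i$ for all large negative $i$,
and in $P_i^*$ for all large positive $i$. Put $C_i=P_i\cap P_{i+1}^*$ and
\[
W=\bigcup_{i\ {\rm even}}C_i,\qquad\mbox{so that}\qquad
hW=\bigcup_{i\ {\rm odd}}C_i .
\]
These are open $h^2$-invariant subsets of $\partial G-\hat h$. They are disjoint,
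since $P_j\subset P_{i+1}$ whenever $j-i$ is positive and odd.

To see that they cover $\partial G-\hat h$, take a point $y$ in this set, and the
greatest $i$ with $y\in P_i$. If $y\notin C_i$, then $y\in a_{i+1}$. But each of
the nested sets $P_{i+2}\subset P_i$ contains exactly one point of $a_{i+1}$, so
$y\in P_{i+2}$, a contradiction. Therefore $W$ is a half-space with $W^*=hW$, and
$\hat h$ is an axis.

Now let $c$ cross $\hat h$. There is a greatest $i$ with $c\subset\ov{P_i}$, and
after applying a power of $h$ we can assume that it is $-1$. Then
$c\subset\ov P$ and $c\not\subset\ov Q$. Also $c\not\subset\ov{P_0}$, so if $c$
does not cross $a_0$, it lies in $P_0^*$. In that event $c\neq a_{-1}$, since
$a_{-1}$ does cross $a_0$, and so $c\subset P_{-1}\cap P_0^*\subset W^*$. This is
impossible because $c$ crosses $\hat h$. So $c\in\Sigma$.
\end{pf}

\section{Proof of the annulus theorem}

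\begin{prop}\label{descent}
With the above notation, $i(\hat h,\hat h)<i(a,a)$.
\end{prop}

\begin{pf}
For any axis $c$, let $s(c)$ be the number of translates of $c$ which belong to
$\Sigma$. By Proposition~\ref{new}, each $G_{\hat h}$-orbit of translates of $c$
crossing $\hat h$ meets $\Sigma$. Hence
\[
i(\hat h,c)\leq s(c).
\]
Proposition~\ref{choice} gives $g^n\ov P\subset Q$ for all $n\geq1$. So if
$d\in\Sigma$ and $n\geq1$, then $g^nd\notin\Sigma$. Thus no two members of
$\Sigma$ lie in the same orbit of $G_a=\langle g\rangle$, and
\[
s(c)\leq i(a,c).
\]
This inequality is strict when $c=a$, because $ha$ crosses $a$ and its
$G_a$-orbit misses $\Sigma$. Indeed, if $n\geq0$ then
$g^nha\subset g^n\ov Q\subset\ov Q$. If $n<0$, then $g^nha\subset\ov P$ would
imply $ha\subset g^{-n}\ov P\subset Q$, whereas $Q$ is a side of $ha$. Taking
first $c=\hat h$ and then $c=a$, we obtain
\[
i(\hat h,\hat h)\leq s(\hat h)\leq i(a,\hat h)=i(\hat h,a)\leq s(a)<i(a,a).
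\]
\end{pf}

\begin{pf}[Proof of Theorem~\ref{main}]
By Lemma~\ref{ends}, $G$ has an axis. Choose an axis $a$ for which the
non-negative integer $i(a,a)$ is least. If $a$ were not simple,
Proposition~\ref{descent} would contradict this choice. So $a$ is simple, and by
Proposition~\ref{split}, $G$ splits over a subgroup of finite index in the
infinite cyclic group $G_a$.
\end{pf}

\begin{pf}[Proof of Corollary~\ref{index}]
Suppose first that $G$, and hence $G'$, has one end. A splitting over $H$ implies
that $e(G,H)\geq2$ (see~\cite{sc}). So Lemma~\ref{ends} and the proof just given
show that each of the two groups splits over an infinite cyclic subgroup exactly
when it has an axis. They have the same axes, since $\partial G'=\partial G$ and
every element of $G$ has a non-zero power in $G'$.

If $G$ is trivial or infinite cyclic, neither group has such a splitting. In the
remaining case both have infinitely many ends, and so are non-trivial free
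products by Stallings' theorem~\cite{st}. A torsion free product $L*M$ of this
kind splits as $(L*C)*_CM$, where $C$ is generated by the square of any
non-trivial element of $M$.
\end{pf}

\end{document}
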